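# Measuring the top quark mass without $b$-jet energies at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the dilepton decay of $t\bar t$ has kinematic endpoints at the top quark mass which do not involve the $b$-jet energies. The lepton momenta, the $b$-jet directions and the transverse recoil give a lower and an upper bound on $m_t$ in each event. At parton level with narrow widths, $N$ events then fix $m_t$ with an error of order $N^{-2/3}$, a rate which the $m_{T2}$ endpoint cannot exceed even with perfectly measured jets. If the $b$-jet energies are measured up to an unknown common factor, the error is of order $N^{-2}$. Neither result needs a production model, the $bl$ pairing or the recoil energy scale, and both rates are optimal. The mass can still be recovered when the recoil has an unknown Gaussian resolution.

## 1 Introduction

The LHC has produced so many top quarks that the measurement of their mass is limited by systematic errors. The ATLAS and CMS combination gives $m_t=172.52\pm0.14\,({\rm stat})\pm0.30\,({\rm syst})$ GeV. Its largest systematic error, 0.18 GeV, comes from the $b$-jet energy scale [1].

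Cho, Choi, Kim and Park [2] proposed to measure $m_t$ in the dilepton channel with the variable $m_{T2}$ [3]. Their simulation gave a precision of about 1 GeV, with a shift of 0.5 GeV for a 1% change of the jet energy scale. CMS later performed an endpoint measurement [4], and then a fit of $m_t$ together with a jet energy scale factor, based on simulated shapes [5].

Other methods avoid jet energies at the price of other inputs. The lepton weight function method [6] assumes unpolarized top quarks and uses simulation to restore the events lost to cuts. The methods based on $B$-hadron decay lengths [7] or $J/\psi$ mesons [8] need the $b$ fragmentation function.

Our approach starts from the observation that $m_{T2}$ is the boundary of the masses compatible with an event [9]. The $W$ mass constraint has been included in variables of this kind [10], and event-by-event upper bounds have been used in other processes [11]. The closest earlier work is the focus point method [12], which shows that the boundaries of individual dilepton events accumulate at the true masses because of a phase space singularity [13]. These constructions use the calibrated momenta of the visible particles.

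In this paper, we use the $W$ mass to eliminate the $b$-jet energies. The results, compared with the usual endpoints, are as follows.

| Method | $b$-jet energies | Recoil scale | Error for $N$ events |
|---|---|---|---|
| $m_{bl}$ endpoint | calibrated | not used | $N^{-1/2}$ |
| $m_{T2}$ endpoint | calibrated | calibrated | at best $N^{-2/3}$ |
| This paper, case I | not used | unknown | $N^{-2/3}$, optimal |
| This paper, case II | unknown common scale | unknown | $N^{-2}$, optimal |

The singularity behind case II is the one found in Ref. [12]. To our knowledge, the endpoints of case I, the two rates without calibration, and their optimality are new.

The results are analytic. We take on-shell $t$ and $W$, massless decay products, exact lepton momenta, jets pointing along the $b$ quarks, and no background. We have performed no simulation, and we do not claim a total experimental error below that of Ref. [1].

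In sec. 2, we construct the two bounds. Their precision is derived in sec. 3, and we conclude in sec. 4.

## 2 Jet directions and mass bounds for top quark

Consider the process
$$pp\to t^{(1)}t^{(2)}+\text{recoil},\qquad t^{(i)}\to b^{(i)}l^{(i)}\nu^{(i)} .$$
We write $P,b,l,\nu$ for the four-momenta in one decay. The total transverse momentum $\mathbf Q=\mathbf P_{1T}+\mathbf P_{2T}$ is minus that of the recoil, so it is measured without the two $b$-jets. The null vector
$$k=\frac{b}{l\cdot b}$$
depends on the $b$-jet only through its direction. For a trial top mass $\tilde m>m_W$ we put
$$\alpha=\tfrac12(\tilde m^2-m_W^2),\qquad w=\tfrac12m_W^2,$$
and $\alpha_t$ denotes the value of $\alpha$ at $\tilde m=m_t$.

The general solution of $\nu^2=0$ and $l\cdot\nu=w$ is $\nu=|v|^2l+wk+m_Wv$. Here $v$ lies in the spacelike plane orthogonal to $l$ and $k$, on which we use the Euclidean scalar product. The top mass condition then gives $b=\alpha k/X$, with $X=1+|v|^2$. The possible top momenta are therefore
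$$P(v,\alpha)=Xl+\Big(w+\frac\alpha X\Big)k+m_Wv. \tag{2.1}$$
At fixed $X$, this is the ellipse of Dalitz and Goldstein [14]. Solutions exist for every $\alpha$, so no bound is possible without information on $\mathbf Q$.

As in Ref. [15], we project on a transverse unit vector $\mathbf e$, and write $p_e=\mathbf e\cdot\mathbf p_T$. The projection of $\mathbf e$ on the plane of $v$ has squared length $1+2l_ek_e$. The minimum of $P_e(v,\alpha)$ on the circle $|v|=u$ is thus
$$f(u,\alpha)=(1+u^2)l_e+\Big(w+\frac{\alpha}{1+u^2}\Big)k_e-m_Wu\sqrt{1+2l_ek_e}. \tag{2.2}$$
We also define $h(\alpha)=\inf_{u\ge0}f(u,\alpha)$.

If the event is compatible with $\tilde m$, then for every $\mathbf e$ there are $u_1,u_2$ with $f_1(u_1,\alpha)+f_2(u_2,\alpha)\le Q_e$. This inequality is linear in $\alpha$, and is saturated at
$$\alpha=R\equiv\frac{Q_e-f_1(u_1,0)-f_2(u_2,0)}{k_{1e}/(1+u_1^2)+k_{2e}/(1+u_2^2)} .$$
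It reads $\alpha\ge R$ if both $k_{ie}$ are negative, and $\alpha\le R$ if both are positive. We therefore define
$$m_-^2=m_W^2+2\sup_{\mathbf e:\,k_{1e},k_{2e}<0}\ \inf_{u_1,u_2}R,\qquad m_+^2=m_W^2+2\inf_{\mathbf e:\,k_{1e},k_{2e}>0}\ \sup_{u_1,u_2}R. \tag{2.3}$$
Values below $m_W^2$ are replaced by $m_W^2$, and $m_+$ may be infinite. Of the two $bl$ pairings, we keep the smaller $m_-$ and the larger $m_+$. Every mass compatible with the event lies between them, and in particular
$$m_-\le m_t\le m_+ . \tag{2.4}$$
Both variables are unchanged by independent rescalings of the two $b$-jet momenta in each event. Hence (2.4) is unaffected by the $b$-jet energy scale and resolution, and by any collinear energy loss.

To show that the bounds are reached, we need three properties of (2.1).

**Expansion around the true decay.** Let $v_0$ and $X_0$ be the true values, and put $x=1/X_0=m_{bl}^2/(m_t^2-m_W^2)$ and $d=v-v_0$. From $X-X_0=|d|^2+2v_0\cdot d$ one finds
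$$\frac1X-\frac1{X_0}+\frac{2v_0\cdot d}{X_0^2}=\frac{(X-X_0)^2-X|d|^2}{XX_0^2}.$$
Inserting this in (2.1) gives the exact relation
$$P_e(v,\alpha_t)-P_e=g\cdot d+A|d|^2+(B-A)\frac{(X-X_0)^2}{XX_0}. \tag{2.5}$$
Here $P_e$ is the true value, $g$ is the gradient at $v_0$, and
$$A=l_e-xb_e,\qquad B=l_e+(1-x)b_e .$$
The Cauchy–Schwarz inequality gives $(|v|+|v_0|)^2\le XX_0$. The last fraction in (2.5) thus lies between $0$ and $|d|^2$, and for all $v$
$$P_e(v,\alpha_t)-P_e\ge g\cdot d+\min(A,B)\,|d|^2. \tag{2.6}$$

**The gradient.** Put
$$r=\frac{m_W^2}{m_t^2},\qquad \bar r=1-r,\qquad z=2x-1,\qquad \omega=\sqrt{\frac{1-\bar rz^2}{r}} .$$
The tangent vectors of (2.1) at the true point are $dP=2(v_0\cdot dv)(l-xb)+m_W\,dv$. They are orthogonal to $P$ and to
$$n=l+xb .$$
Their lengths are $m_W\omega|dv|$ for $dv$ along $v_0$, and $m_W|dv|$ for $dv$ perpendicular to it. In the top rest frame $E_b=m_t\bar r/2$ and $E_l=m_t(r+\bar rx)/2$, which give
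$$|\mathbf n|=\tfrac12m_tr\omega,\qquad \mathbf b\cdot\hat{\mathbf n}=-E_b\,z/\omega .$$

The spatial part of $\mathbf e$ in this frame is $\gamma\mathbf a$, where $|\mathbf a|=1$ and $\gamma^2=1+P_e^2/m_t^2$. Let $\theta_\parallel$ and $\theta_\perp$ be the components of $\mathbf a$ orthogonal to $\mathbf n$, in the decay plane and normal to it. With suitable orientations, the components of $g$ along $v_0$ and perpendicular to it are
$$(g_\parallel,g_\perp)=\gamma m_W(\omega\theta_\parallel,\theta_\perp). \tag{2.7}$$
If $P_e=0$ and $\mathbf a=\hat{\mathbf n}$, we have $l_e+xb_e=|\mathbf n|$, and so
$$g=0,\qquad A=\frac{m_t(1+\bar rz)}{2\omega}>0,\qquad B=\frac{m_t}{2\omega}>0,\qquad b_e=-\frac{m_t\bar rz}{2\omega}. \tag{2.8}$$
By (2.6), such a decay has $h(\alpha_t)=P_e$. Note that $b_e$ changes sign at $x=1/2$. Decays of this kind with $x>1/2$ will saturate the lower bound, and those with $x<1/2$ the upper bound.

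**Dependence on the pairing.** Exchanging the two jets changes only $k_e$ in (2.2). For $l_e>0$,
$$f=l_e-\frac{m_W^2}{4l_e}+l_e(u-u_*)^2+\frac{\alpha k_e}{1+u^2},\qquad u_*=\frac{m_W\sqrt{1+2l_ek_e}}{2l_e}.$$
We claim that $h$ is strictly increasing in $k_e$ on each side of $k_e=0$. Take $k_e<k_e'$, so that $u_*<u_*'$, and let $u'$ minimize $f$ for $k_e'$. If both are negative, choose $u=\max(u'-u_*'+u_*,0)$. If both are positive, choose $u=u'u_*/u_*'$, and use
$$\frac{1+u'^2}{1+u^2}\le\frac{u_*'^2}{u_*^2}<\frac{k_e'}{k_e}.$$
In either case, passing from $(k_e',u')$ to $(k_e,u)$ does not increase the square and strictly lowers the last term of $f$. This proves the claim.

## 3 Attainable precision

We use two reference events. In both, the top quarks have zero transverse momentum. In their rest frames the decay planes are transverse, and both vectors $\mathbf n_i$ point along one transverse direction $\mathbf e_0$.

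- In $\mathcal E_-$, the two decays are identical with $x=3/4$, and the top rapidities are $\pm1/2$.
- In $\mathcal E_+$, both top quarks are at rest and $x=1/4$. The second decay is the first one rotated by $\pi$ about $\mathbf e_0$.

These are ordinary central events. For $m_t=172.5$ GeV and $m_W=80.4$ GeV they have, in GeV:

| | $p_T^b$ | $p_T^l$ | $E_T^{\rm miss}$ | $m_{ll}$ |
|---|---|---|---|---|
| $\mathcal E_-$ | 68 | 69 | 71 | 72 |
| $\mathcal E_+$ | 68 | 36 | 98 | 33 |

All visible particles have $|\eta|\le1/2$ and are separated by $\Delta R>0.8$. Both events pass the selection of Ref. [2].

By *flat decays* we mean independent decays, uniform in $x$ and in the orientation in the top rest frame. We assume that the $N$ selected events are independent and that their common distribution satisfies two conditions.

**(A)** It is at most a constant times a distribution with bounded top momenta and flat decays.

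**(B)** Near $\mathcal E_-$ and $\mathcal E_+$, it is at least a positive constant times $d^3P_1\,d^3P_2$ with flat decays.

Nothing else is assumed about parton distributions, initial state radiation, spin correlations, cuts or efficiencies. Below, $c$ and $C$ denote positive constants which may depend on this distribution and may change from line to line. The quantities $\epsilon$ and $\delta$ are small and positive.

### 3.1 The distributions near the end point

We first show that
$$c\,\epsilon^{3/2}\le{\rm Prob}\big(|m_\pm-m_t|\le\epsilon\big)\le C\epsilon^{3/2}, \tag{3.1}$$
whereas, even with exact $b$-jet energies,
$${\rm Prob}\big(m_t-m_{T2}\le\epsilon\big)\le C\epsilon^{3/2}. \tag{3.2}$$
Thus the interval between the largest $m_-$ and the smallest $m_+$ in the sample always contains $m_t$, and its length is of order $N^{-2/3}$. The largest $m_{T2}$ approaches $m_t$ no faster, and only from below.

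**The lower bound in (3.1).** We treat $m_-$. The proof for $m_+$ is the same, with $\mathcal E_+$ and with the signs of $k_e$ and $\alpha-\alpha_t$ reversed.

At either reference event, (2.8) gives $h_1(\alpha_t)+h_2(\alpha_t)=Q_e=0$ for the correct pairing and $\mathbf e=\mathbf e_0$. It also gives $l_e=(1-x)A+xB>0$.

Now exchange the jets. In $\mathcal E_-$, the rapidity gap increases $l\cdot b$, so that $k_e<k'_e<0$. In $\mathcal E_+$, the components of $\mathbf l$ and $\mathbf b$ perpendicular to $\mathbf e_0$ change from antiparallel to parallel. This lowers $l\cdot b$, so that $0<k_e<k_e'$. In both events the wrong pairing therefore has $h_1+h_2>0$.

By continuity, there is a neighborhood of $(\mathcal E_-,\mathbf e_0)$ in which $\min(A_i,B_i)\ge3c_0>0$ and $k_{ie}\le-c$, and in which
$$h_1(\alpha)+h_2(\alpha)\ge c\qquad\text{for the wrong pairing and all }\alpha\le\alpha_t . \tag{3.3}$$
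Here we used that $h$ decreases with $\alpha$ when $k_e<0$. By shrinking the neighborhood we can make $|\mathbf Q|$ as small as we wish.

For the correct pairing and $\alpha\le\alpha_t-\delta$, the function $P_e(v,\alpha)$ exceeds $P_e(v,\alpha_t)$ by at least $\delta|k_e|/X$. Considering $|d|\le1$ and $|d|>1$ separately, we see that $c_0|d|^2+\delta|k_e|/X\ge c_1\delta$ for some $c_1>0$. Then (2.6) gives
$$P_e(v,\alpha)-P_e\ge c_1\delta+g\cdot d+2c_0|d|^2\qquad\text{for all }v. \tag{3.4}$$
If $|g_i|^2\le2c_0c_1\delta$ for both decays, it follows that
$$h_1(\alpha)+h_2(\alpha)-Q_e\ge c_1\delta\qquad\text{for all }\alpha\le\alpha_t-\delta. \tag{3.5}$$
Together, (3.3) and (3.5) imply $m_-^2\ge m_t^2-2\delta$.

It remains to count these events. Tilt the first decay plane of $\mathcal E_-$ about $\mathbf e_0$ by a small fixed angle. Then $g_1=g_2=0$ still holds at $\mathbf e_0$, and by (2.7) $g_{1\perp}$ has a simple zero there as a function of $\mathbf e$. For nearby events we define $\mathbf e$ by $g_{1\perp}=0$. The four functions
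$$g_{1\parallel},\quad g_{2\parallel},\quad g_{2\perp},\quad Q_e \tag{3.6}$$
vanish at the tilted event and have independent differentials there. Indeed, rotating the first decay within its plane changes only the first of them. Rotations of the second decay change only the next two, independently, and a change of $\mathbf P_2$ changes $Q_e$.

The functions (3.6) are thus part of a local coordinate system. By (B), the probability that the first three are at most $c\sqrt\delta$ in size is at least $c\,\delta^{3/2}$. This remains true if the sign of $Q_e$ is prescribed.

**The upper bounds.** Fix the observed quantities, with the correct pairing. The unknowns are $p=(\mathbf P_{1T},P_{1z},P_{2z})$, with $\mathbf P_{2T}=\mathbf Q-\mathbf P_{1T}$ and $P_i^2=\tilde m^2$. The remaining conditions are
$$\Phi_i\equiv P_i\cdot l_i-\frac{\alpha}{P_i\cdot k_i}-w=0,\qquad i=1,2. \tag{3.7}$$
Since $1/(P\cdot k)=l\cdot b/P\cdot b$, these functions are smooth even when $l$ and $b$ are collinear.

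Let $J$ be the product of the singular values of $\Phi_p=\partial\Phi/\partial p$. The true solution can be continued in $\tilde m$ by
$$\frac{dp}{d\tilde m}=V\equiv-\Phi_p^T(\Phi_p\Phi_p^T)^{-1}\frac{\partial\Phi}{\partial\tilde m},\qquad |V|\le\frac CJ. \tag{3.8}$$
As $J$ is Lipschitz, $|dJ^2/d\tilde m|\le C$ along this curve. Solutions therefore exist for $|\tilde m-m_t|\le cJ^2$, and hence $|m_\pm-m_t|\ge cJ^2$.

Let $\mathbf G_i$ be the gradient of $\Phi_i$ with respect to $\mathbf P_i$. At the true point $d\Phi_i=n_i\cdot dP_i$, so $\mathbf G_i$ is the image of the rest frame vector $\mathbf n_i$ under a linear map that is bounded and has a bounded inverse. Hence $|\mathbf G_i|$ is bounded above and below. For flat decays, the two directions $\hat{\mathbf G}_i$ have a bounded joint density. Summing the squared minors of $\Phi_p$ gives
$$J^2\ge c\big[G_{1z}^2+G_{2z}^2+(\mathbf G_{1T}\times\mathbf G_{2T})^2\big].$$
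Small $J$ thus restricts two polar angles and one relative azimuth, and (A) gives
$${\rm Prob}(J\le\tau)\le C\tau^3. \tag{3.9}$$
This completes the proof of (3.1).

For $m_{T2}$, use instead $\Phi_i=P_i\cdot(l_i+b_i)-\frac12(\tilde m^2+m_{b_il_i}^2)$, which says that the neutrino is massless. A solution near the true one implies $m_{T2}\le\tilde m$. The role of $\mathbf n$ is now played by $\mathbf l+\mathbf b$, whose length in the top rest frame is at least $m_W^2/2m_t$. The same argument then proves (3.2).

**A benchmark for the constants.** Take unpolarized top quarks with zero transverse momentum, uncorrelated decays, the correct pairing and no cuts. Then $x$ has the density
$$\pi(x)=\frac{6(1-x)(r+\bar rx)}{1+2r}.$$
Its linear zero at $x=1$ is the reason for the rate $N^{-1/2}$ of the $m_{bl}$ endpoint.

For $\tilde m=m_t-\epsilon$, eqs. (2.5), (2.7) and (2.8) give, to leading order,
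$$h=\kappa\epsilon-\tfrac12(\rho_\parallel\theta_\parallel^2+\rho_\perp\theta_\perp^2),\qquad 
\kappa=\frac z\omega,\quad\rho_\parallel=\frac{m_tr\omega^3}{1+\bar rz^3},\quad\rho_\perp=\frac{m_tr\omega}{1+\bar rz}.$$
Add the two quadratic forms and minimize over $\mathbf e$. What remains is a form in the relative azimuth and the two elevations of $\hat{\mathbf n}_{1,2}$. These three angles have density $1/8\pi$ at the origin. The determinant of the form is $\prod_i\rho_{i\parallel}\rho_{i\perp}/(\rho_1+\rho_2)$, where
$$\rho_i=\rho_{i\parallel}\cos^2\psi_i+\rho_{i\perp}\sin^2\psi_i$$
and $\psi_i$ is the uniformly distributed angle of the decay plane about $\hat{\mathbf n}_i$.

The condition $h_1+h_2>0$ defines an ellipsoid in the three angles. From its volume and Fatou's lemma,
$$\liminf_{\epsilon\to0}\frac{{\rm Prob}(|m_\pm-m_t|\le\epsilon)}{\epsilon^{3/2}}\ge\frac{\sqrt2}3\left\langle\frac{|\kappa_1+\kappa_2|^{3/2}\sqrt{\rho_1+\rho_2}}{\prod_i\sqrt{\rho_{i\parallel}\rho_{i\perp}}}\right\rangle\ge\frac{4\sqrt2}{3}\frac{I_\pm^2}{m_t^{3/2}},$$
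where
$$I_\pm=\int dx\,\pi(x)\,|\kappa|^{3/4}\Big(\frac{m_t^2}{\rho_\parallel\rho_\perp}\Big)^{3/8}.$$
All $x$ integrations are restricted to $x>1/2$ for $m_-$, and to $x<1/2$ for $m_+$. The last inequality uses $a+b\ge2\sqrt{ab}$ twice. It also uses $\langle\rho^{1/4}\rangle_\psi\ge(\rho_\parallel\rho_\perp)^{1/8}$, which follows from the concavity of the logarithm.

A quadrature by hand at $r=0.217$ gives $I_-\simeq0.18$ and $I_+\simeq0.22$. For large $N$, the median distances of the two sample endpoints from $m_t$ are then at most about $940\,N^{-2/3}$ GeV and $680\,N^{-2/3}$ GeV. Both are below 0.1 GeV for $N=10^6$. These numbers do not include the losses from cuts and from the pairing ambiguity.

### 3.2 Endpoints as functions of trial energy scales

We now remove the calibration of the recoil. Let the measured value be
$$\mathbf Q^{\rm obs}=s\mathbf Q+\boldsymbol\xi ,$$
where $\boldsymbol\xi$ is a measurement error. The scale $s$ is known only to lie in some interval $[s_1,s_2]$ with $s_1>0$. For a trial scale $\tilde s$ in this interval, define for each event
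$$F=\min_{\rm pairings}\ \sup_{\mathbf e}\big[\tilde s\,(h_1+h_2)-Q_e^{\rm obs}\big]. \tag{3.10}$$
We consider two cases.

**Case I.** The $b$-jet energies are not used, and $h_i=h_i(\alpha)$ as before.

**Case II.** The measured momenta are $b^{\rm obs}=s_bb$, with an unknown common factor $s_b$. For any trial value $\tilde s_b>0$, put $X_i=\tilde s_b\alpha/(l_i\cdot b_i^{\rm obs})$ and replace $h_i$ in (3.10) by $f_i(\sqrt{X_i-1},\alpha)$. A pairing with some $X_i<1$ is given the value $+\infty$.

In both cases, $F\le|\boldsymbol\xi|$ at the true parameters.

Suppose first that $\boldsymbol\xi=0$. Let $\mathcal M_N$ be the set of trial masses for which some choice of the trial scales gives $F\le0$ in all $N$ events. This set always contains $m_t$. Our main result is that, for some $c>0$ and all sufficiently small $\epsilon$,
$$\boxed{\ {\rm Prob}\big(\mathcal M_N\not\subset[m_t-\epsilon,\,m_t+\epsilon]\big)\le8\exp\big(-cN\epsilon^{q/2}\big),\qquad q=\begin{cases}3&\text{in case I,}\\1&\text{in case II.}\end{cases}\ } \tag{3.11}$$
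Any point of $\mathcal M_N$ thus estimates $m_t$ with an error of order $N^{-2/3}$ in case I, and of order $N^{-2}$ in case II.

To prove (3.11), we divide the trial parameters with $|\alpha-\alpha_t|\ge\delta$ into at most eight regions. For each region we find a set of events, of probability at least $c\,\delta^{q/2}$, such that
$$\tilde s(h_1+h_2)-sQ_e\ge c\,\delta \tag{3.12}$$
for both pairings and for all trial parameters in the region. The direction $\mathbf e$ is the one used in (3.6), which does not depend on the trial parameters. A single such event excludes the whole region, so (3.11) follows. As before, it suffices to treat $\alpha\le\alpha_t-\delta$.

For the wrong pairing, (3.12) follows from (3.3) once $|\mathbf Q|$ is small enough. This covers case II as well, since $f\ge h$. For the correct pairing, write the left side as
$$\tilde s(h_1+h_2-Q_e)+(\tilde s-s)Q_e .$$
We divide the parameters according to the sign of $\tilde s-s$, and use events in which $Q_e$ has that sign. The second term is then nonnegative. In case I, (3.5) completes the proof.

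In case II, the trial value of $X$ is $\lambda X_0$, where $\lambda=\tilde s_b\alpha/(s_b\alpha_t)$ is the same for all decays. We divide the parameters also according to the sign of $\lambda-1$. We use events in which both $g_{i\parallel}$ have that sign and $|g_{i\parallel}|\le2c_0|v_{0i}|$. On the trial circle,
$$g_\parallel d_\parallel=g_\parallel\,\frac{X-X_0-|d|^2}{2|v_0|}\ge-c_0|d|^2 .$$
Then (3.4) gives
$$P_e(v,\alpha)-P_e\ge c_1\delta+g_\perp d_\perp+c_0|d|^2\ge c_1\delta-\frac{g_\perp^2}{4c_0}.$$
Since $g_{1\perp}=0$, eq. (3.12) holds as soon as $g_{2\perp}^2\le2c_0c_1\delta$. Only one of the coordinates (3.6) now has to be of order $\sqrt\delta$, while the other three range over fixed intervals. The probability is at least $c\,\delta^{1/2}$, which proves (3.11).

The presence of two endpoints also allows for an unknown recoil resolution. Let the errors $\boldsymbol\xi$ be independent of each other and of the selected true events. Let their common distribution be isotropic, and either bounded or Gaussian. We estimate the parameters by minimizing the largest value of $F$ in the sample. In both cases I and II, the resulting mass converges in probability to $m_t$.

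To see this, let $L_N$ be the radius of the support of $\boldsymbol\xi$ if it is bounded. For a Gaussian of width $\sigma_\xi$ per component, let $L_N=\sigma_\xi\sqrt{2\ln N}$. At the true parameters,
$$\max F\le\max|\boldsymbol\xi|\le L_N+o(1).$$
For fixed $\delta$, each of the sets of events found above contains a positive fraction of the sample. The largest $-\xi_e$ in such a set is at least $L_N-o(1)$. By (3.12),
$$\max F\ge L_N+c\,\delta-o(1)$$
uniformly over all trial parameters with $|\alpha-\alpha_t|\ge\delta$. With probability tending to one, none of these is a minimizer. We do not claim the rates (3.11) when $\boldsymbol\xi\neq0$.

### 3.3 Limit on any likelihood fit

One might expect a fit to the full distribution to converge faster. We now show that it cannot, even if the production model, the pairing and the scales are known and $\boldsymbol\xi=0$.

Take unpolarized top quarks with independent decays and no cuts. Let their momentum density be smooth, compactly supported, and positive at the reference events. This model satisfies (A) and (B). We claim that for $\epsilon=cN^{-2/q}$, with $c$ small, every estimator $\hat m$ obeys
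$$\max_{m\in\{m_t,\,m_t+\epsilon\}}{\rm Prob}_m\big(|\hat m-m|\ge\epsilon/2\big)\ge\tfrac14 . \tag{3.13}$$

Let $y$ denote the data in one event. These are $\mathbf Q$, the lepton momenta, and the $b$ directions (case I) or momenta (case II). Their density is
$$D_m(y)=\int d^4p\ \sigma(p,y,m)\,\delta(\Phi).$$
In case I, $\Phi$ is given by (3.7). In case II, it has the four components $P_i\cdot l_i-l_i\cdot b_i-w$ and $P_i\cdot b_i-\alpha$.

The weight $\sigma$ contains the production density, smooth phase space factors and the matrix elements $(P\cdot l)(b\cdot\nu)$. We extend it off the constraint surface by putting $\nu^0=|\boldsymbol\nu|$ and multiplying by a smooth cutoff. It is then smooth, nonnegative and compactly supported, which implies $|\partial\sigma|^2\le C\sigma$.

In both cases, uniformly for $m$ near $m_t$,
$$\int_{J\le\tau}d^4p\,dy\,\delta(\Phi)\le C\tau^q, \tag{3.14}$$
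where the integral is over the support of $\sigma$. In case I this is the estimate (3.9).

In case II, expanding the $4\times4$ determinant gives $J=|(\mathbf S_1\times\mathbf S_2)_z|$. Here $\mathbf S_i$ is the cross product of the gradients of $P_i\cdot l_i$ and $P_i\cdot b_i$ with respect to $\mathbf P_i$. Up to a bounded linear map with bounded inverse, $\mathbf S_i$ is the rest frame vector $\mathbf l_i\times\mathbf b_i$, whose length is $\alpha\sqrt{rx_i(1-x_i)}$. For isotropic unit vectors,
$${\rm Prob}\big(|(\hat{\mathbf S}_1\times\hat{\mathbf S}_2)_z|\le\tau\big)\le\tau\,\big\langle|\hat{\mathbf S}_{1T}|^{-1}\big\rangle=\frac{\pi\tau}2 .$$
The actual directions have a bounded joint density, and $[x(1-x)]^{-1/2}$ is integrable. Hence (3.14) holds with $q=1$.

Let $\chi$ be a smooth function of $J/\tau$, rising from $0$ at $J\le\tau$ to $1$ at $J\ge2\tau$. Define $D_m^\tau$ by replacing $\sigma$ with $\sigma_\tau=\sigma\chi^2$. With $V$ from (3.8), integration by parts gives
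$$\partial_mD_m^\tau=\int d^4p\ \delta(\Phi)\,\big[\partial_m\sigma_\tau+\nabla_p\cdot(V\sigma_\tau)\big].$$
We have $|V|\le C/J$, $|\nabla_pV|\le C/J^2$ and $|\partial\sigma_\tau|^2\le C\sigma_\tau/J^2$. The square of the bracket is thus at most $C\sigma_\tau/J^4$. The Cauchy–Schwarz inequality and (3.14) then give
$$\int dy\,\frac{(\partial_mD_m^\tau)^2}{D_m^\tau}\le C\int_{J\ge\tau}\frac{d^4p\,dy\,\delta(\Phi)}{J^4}\le C\tau^{q-4}.$$

The part removed from $D_m$ has total probability at most $C\tau^q$. By the triangle inequality, the Hellinger distance therefore obeys
$$H^2\equiv\int dy\,\big(\sqrt{D_{m_t+\epsilon}}-\sqrt{D_{m_t}}\big)^2\le C\big(\tau^q+\epsilon^2\tau^{q-4}\big).$$
Choosing $\tau=\sqrt\epsilon$ gives $H^2\le C\epsilon^{q/2}$.

We finish with Le Cam's two-point argument [16]. The total variation distance between the two distributions of $N$ events is at most $\sqrt N H$. This is below $1/2$ for $\epsilon=cN^{-2/q}$ with $c$ small. The two probabilities in (3.13) then add up to at least $1/2$, which proves the claim.

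## 4 Conclusion

We have constructed two variables which bracket the top quark mass in every dilepton event and contain no $b$-jet energy. They determine $m_t$ at the rate $N^{-2/3}$, which the $m_{T2}$ endpoint cannot exceed with perfectly calibrated jets. When the $b$-jet energies are known up to a common factor, the rate becomes $N^{-2}$. Both results hold with an unknown recoil scale and pairing, for any production model and selection obeying (A) and (B). No estimator using the same data can guarantee a better rate.

These statements hold in the idealization stated in sec. 1. Finite widths, the $b$ quark mass, wide-angle radiation, angular resolution and backgrounds will smear or shift the edges, so a real analysis must fit them instead of taking sample extrema. The main cost of dropping the jet energies is sensitivity to the recoil: an error $\xi_e$ moves the bounds by $|\xi_e/(\kappa_1+\kappa_2)|$, about $2|\xi_e|$ at the reference events. A detector simulation is needed to find the total error that can be reached at the LHC.
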